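\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\begin{document}

\title{Compactness and optimal bounds in terms of the Morse index for an elliptic problem with a singular nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Dirichlet problem for the MEMS equation $-\Delta u=\frac{\lam f(x)}{(1-u)^2}$ in a bounded domain of $\R^N$. For $2\le N\le7$ and every bounded profile $f\ge0$, we prove that a solution of Morse index $m$ satisfies $1-u\ge e^{-C(1+m)}$. Compactness under an index bound was previously known for profiles with finitely many power-like zeros, and without a rate. For positive H\"older profiles we find the best possible estimate,
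$$m\ \ge\ \frac{\sqrt{84N-9N^2-100}}{4\pi}\,\log\frac1{1-\|u\|_\infty}-C,$$
which radial solutions attain up to the additive constant. For $N\ge8$, we show without any symmetry that solutions of bounded index cannot touch down at a zero of $f$ of order greater than $\alpha_N=\frac{3N-14-4\sqrt6}{4+2\sqrt6}$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\dfrac{\lam f(x)}{(1-u)^2}&\hbox{in }\Omega,\\
0<u<1&\hbox{in }\Omega,\\
u=0&\hbox{on }\partial\Omega,
\end{array}\right.\eqno{(S)_\lam}
$$
where $\lam>0$, $\Omega$ is a smooth bounded domain of $\R^N$, $N\ge2$, and $f\in L^\infty(\Omega)$ is nonnegative and not identically zero. In the standard model of an electrostatic MEMS device, $u$ is the deflection of a membrane, $\lam$ measures the voltage and $f$ is the permittivity profile. The membrane touches down when $u$ reaches $1$. We refer to \cite{Book,GG} for the model and for the theory of minimal solutions.

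\medskip\noindent By a solution we mean a function in $\bigcap_{q<\infty}W^{2,q}(\Omega)$ with $\|u\|_\infty<1$. Testing the equation with the first eigenfunction of $-\Delta$ shows that solutions exist only for $\lam\le\lam^*(\Omega,f)<\infty$. The {\it Morse index} $m(u)$ is the number of negative Dirichlet eigenvalues, with multiplicity, of
$$-\Delta-\frac{2\lam f(x)}{(1-u)^3}.$$
For $2\le N\le7$, solutions of index zero stay uniformly away from $1$ \cite{GG}. For unstable solutions, the following was proved by Esposito, Ghoussoub and Guo when the index is at most one, and then by Esposito in general.

\medskip\noindent{\bf Theorem A (\cite[Theorem 1.3]{EGG} and \cite{E}):} {\em Let $2\le N\le7$, and let $f\in C(\bar\Omega)$ have the form
\begin{equation}\label{prod}
f(x)=g(x)\prod_{i=1}^k|x-p_i|^{\alpha_i},\qquad \inf_\Omega g>0,\quad p_i\in\Omega,\quad\alpha_i\ge0.
\end{equation}
If $u_n$ solves $(S)_{\lam_n}$ and $\sup_nm(u_n)<\infty$, then $\sup_n\|u_n\|_\infty<1$. If moreover the $u_n$ are unstable, then $\inf_n\lam_n>0$.}

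\medskip\noindent The proof is by blow-up, and \eqref{prod} serves to identify the limit equation as $\Delta U=|y|^\alpha U^{-2}$. Profiles which vanish on a curve, on an open set, at the boundary or to infinite order are therefore left out, and no rate is obtained. Further results on finite index solutions of equations with a negative exponent, for constant or power weights, are in \cite{DY,DG,GLWZ,MW}. The recent papers \cite{BC,FF} treat stable solutions of autonomous equations with general singular nonlinearities, and \cite{FZ} treats finite index solutions for regular supercritical ones.

\medskip\noindent Our first result removes assumption \eqref{prod} and makes both conclusions of Theorem A quantitative. Set
$$\Lambda=\lam\|f\|_\infty(\mathrm{diam}\,\Omega)^2.$$

\begin{thm}\label{main}
Let $f\in L^\infty(\Omega)$ be nonnegative and let $u$ solve $(S)_\lam$. There are constants $C_N,c_N>0$, depending only on $N$, such that:
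\begin{enumerate}
\item If $2\le N\le7$, then
\begin{equation}\label{mainest}
\log\frac1{1-\|u\|_\infty}\le C_N\big(1+\Lambda+m(u)\big).
\end{equation}
\item If $N\ge2$ and $m(u)\ge1$, then $\Lambda\ge c_N\,m(u)^{-4/N}$.
\end{enumerate}
\end{thm}

\noindent Thus, for $2\le N\le7$ and any profile, a family of solutions stays away from $1$ if and only if its Morse indices are bounded; the converse implication is clear, since the potentials are then bounded. In particular the second branch of \cite{EGG}, along which the index is one, can neither touch down nor enter the range $\Lambda<c_N$. The first assertion fails for $f\equiv1$ on a ball when $N=1$ or $N\ge8$, see \cite{Book}.

\medskip\noindent We next ask for the best constant in front of $m(u)$. For $2\le N\le7$ define
$$\kappa_N=\frac{\sqrt{84N-9N^2-100}}{4\pi},$$
so that $\kappa_2=\sqrt2/\pi$. The radicand is positive exactly in these dimensions.

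\begin{thm}\label{sharp}
Let $2\le N\le7$, and let $f\in C(\bar\Omega)$ be positive, with modulus of continuity $\omega(r)=\sup_{|x-y|\le r}|f(x)-f(y)|$. There is $C=C(\Omega,f)$ such that every solution of $(S)_\lam$, for every $\lam$, satisfies
\begin{equation}\label{sharpest}
m(u)\ge\kappa_N\log\frac1\eps-C\Big(1+\int_\eps^1\frac{\omega(r)}r\,dr\Big),\qquad\eps=1-\|u\|_\infty.
\end{equation}
In particular $m(u)\ge(\kappa_N-o(1))\log\frac1\eps$ as $\eps\to0$. If $f$ is H\"older (or Dini) continuous, then
$$1-\|u\|_\infty\ge c\,e^{-m(u)/\kappa_N},\qquad c=c(\Omega,f)>0.$$
\end{thm}

\noindent So no solution, on any domain, approaches touchdown with a smaller index than the radial ones in the ball, up to a bounded error. Indeed, the classical phase plane analysis \cite{JL} (see also \cite{K}) gives the following.

\begin{prop}\label{radial}
Let $\Omega$ be the unit ball, $2\le N\le7$ and $f=|x|^\alpha$, with $\alpha\ge0$ small. There is a family of radial solutions with $\eps=1-\|u\|_\infty\to0$ and
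$$m(u)=\kappa_{N,\alpha}\log\frac1\eps+O(1).$$
Here $\kappa_{N,0}=\kappa_N$, while $\kappa_{N,\alpha}<\kappa_N$ if $\alpha>0$ and $N=3,4$.
\end{prop}

\noindent Hence the linear dependence on $m(u)$ in \eqref{mainest} and the constant $\kappa_N$ are optimal, and the positivity of $f$ cannot be dropped from Theorem \ref{sharp}.

\medskip\noindent In higher dimensions the relevant exponent is $\alpha_N=\frac{3N-14-4\sqrt6}{4+2\sqrt6}$. Theorem 1.1 of \cite{EGG} gives compactness of the minimal branch in the ball when $N\ge8$ and $f\simeq|x|^\alpha$, $\alpha>\alpha_N$, by an argument which uses radial symmetry. The authors expected the same for radial solutions of index one; for the pure power, the radial branch is studied in \cite{GLWZ}. We prove a local statement which needs no symmetry and no lower bound on $f$.

\begin{thm}\label{high}
Let $N\ge8$, let $f\in L^\infty(\Omega)$ be nonnegative, and let $p\in\bar\Omega$ satisfy
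$$\|f\|_{L^\infty(\Omega\cap B_r(p))}=o(r^{\alpha_N})\quad\hbox{as }r\to0.$$
For every $k$ there are $R,c>0$ such that all solutions of $(S)_\lam$ with $m(u)\le k$, for all $\lam$, satisfy $u\le1-c$ in $\Omega\cap B_R(p)$.
\end{thm}

\noindent A radial solution attains its maximum at the centre, so the expectation of \cite{EGG} follows, for any bound on the index. One cannot replace $o$ by $O$: for $f=|x|^{\alpha_N}$ on the unit ball, the minimal solutions increase to $1-|x|^{(2+\alpha_N)/3}$ \cite[Appendix]{EGG}.

\medskip\noindent The proof of Theorem \ref{main} uses no limit equation. We regard $v=1-u$ as a positive solution of the linear equation $\Delta v=Vv$, where $-\Delta-2V$ has index $m(u)$. As in Moser's proof of the Harnack inequality, we pass to $\log v$. We show that the geometric mean of $v$ over spheres grows at most like $r^\beta$, up to a bounded factor for each unit of index, with $\beta<\frac23$ when $N\le7$. Touchdown, on the other hand, forces a growth like $r^{2/3}$. The scales where $u$ is unstable are controlled by a bound on the mass of $V$ which comes from Grigor'yan, Netrusov and Yau \cite{GNY}, and which was brought to semilinear equations by Figalli and Zhang \cite{FZ}. For Theorem \ref{sharp} we also use, in cylindrical form, the known monotonicity formula for $\Delta v=v^{-2}$ (see \cite{DWW}).

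\medskip\noindent We do not determine the best constant in \eqref{mainest} for profiles with zeros, and we do not claim that the exponent $4/N$ is optimal.

\medskip\noindent Section 2 contains the spectral estimates on $\log v$. Theorems \ref{main}, \ref{high} and \ref{sharp} are proved in Sections 3, 4 and 5 respectively, and Proposition \ref{radial} in the Appendix.

\section{Spectral estimates for the logarithm of the gap}
In Sections 2--4, $C$ denotes constants depending only on $N$. We extend $u$ and $f$ by zero outside $\Omega$ and set
$$v=1-u,\qquad w=\log v\le0,\qquad V=\frac{\lam f}{v^3},\qquad Q(\phi)=\int\big(|\nabla\phi|^2-2V\phi^2\big).$$
For an open set $A\subset\R^N$, let $m(A)$ be the index of $Q$ on $H^1_0(A\cap\Omega)$. If $A_i\subset A$ are disjoint, then $\sum_im(A_i)\le m(A)\le m(u)$. Dilations leave $\Lambda$ and the indices unchanged.

Once a centre has been chosen, we take it as the origin and write $x=e^t\theta$, with $\theta$ in the unit sphere $\Sp$. A bar denotes the mean over $\theta$, and
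$$A(a,b)=\{e^a<|x|<e^b\},\qquad W(t)=e^{2t}\,\overline V(t),\qquad H=\frac{(N-2)^2}4,\qquad L=4N^2.$$
The {\it trapezoid} of $[a,b]$ is the continuous function equal to $1$ on $[a,b]$, equal to $0$ outside $[a-1,b+1]$, and affine in between.

\subsection{Basic inequalities}
The function $v$ is Lipschitz on $\R^N$. Since the outer normal derivative of $u$ is nonpositive, $\Delta v\le Vv=\lam fv^{-2}$ in $\mathcal D'(\R^N)$, with equality in $\Omega$. By the mean value and Jensen inequalities,
\begin{equation}\label{mean}
\lam fv^{-2}\le M\hbox{ in }B_r\quad\Longrightarrow\quad\overline w(\log r)\le\log\Big(v(0)+\frac{Mr^2}{2N}\Big).
\end{equation}
Let $\phi$ be Lipschitz with compact support in $\R^N$. Testing $\Delta v\le Vv$ with $\phi^2/v$ gives
\begin{equation}\label{log}
\int|\nabla w|^2\phi^2-2\int\phi\nabla w\cdot\nabla\phi\le\int V\phi^2,
\end{equation}
and hence
\begin{equation}\label{cacc}
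\int|\nabla w|^2\phi^2\le2\int V\phi^2+4\int|\nabla\phi|^2.
\end{equation}
Take $\phi=|x|^{1-N/2}\zeta(t)$ in \eqref{log}, where $\zeta$ is the trapezoid of $[a,b]$. Since $\overline{w_t^2}\ge(\overline w')^2$, we obtain
$$\int\Big[(\overline w'\zeta)^2+\overline w'\zeta\big((N-2)\zeta-2\zeta'\big)\Big]dt\le\int W\zeta^2dt.$$
The integrand on the left is at least $-N^2/4$ on the two unit intervals adjacent to $[a,b]$. Using the Cauchy--Schwarz inequality on $[a,b]$, we find
\begin{equation}\label{ric}
\frac{D^2}{b-a}+(N-2)D\le\frac{N^2}2+\int_{a-1}^{b+1}W\,dt,\qquad D=\overline w(b)-\overline w(a).
\end{equation}

To test $Q$ with functions which do not vanish on $\partial\Omega$, we multiply them by $u$. The equation gives
$$Q(u\phi)=\int u^2|\nabla\phi|^2-\int(2u^2-uv)V\phi^2,\qquad 2u^2-uv=2-5v+3v^2.$$
For any $\tau>0$ we have $5vV\le\tau V+125\tau^{-2}\lam f$, as one sees by distinguishing $5v\le\tau$ from $5v>\tau$. Therefore, for any function $\tau$ which is continuous and positive on the support of $\phi$,
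\begin{equation}\label{ext}
Q(u\phi)\le\int|\nabla\phi|^2-\int\big((2-\tau)V-125\tau^{-2}\lam f\big)\phi^2.
\end{equation}

\subsection{The mass of the potential}
We use the following case of \cite[Theorem 1.1]{GNY}. {\em Let $\mu$ be a finite non-atomic Borel measure on $\R^N$ and let $n\ge1$. There are annuli $A_i=\{a_i\le|x-x_i|<b_i\}$, $0\le a_i<b_i$, $i=1,\dots,n$, such that $\mu(A_i)\ge c(N)\mu(\R^N)/n$ and the sets $2A_i=\{a_i/2\le|x-x_i|<2b_i\}$ are disjoint.}

The next lemma is \cite[Lemma 2.2(ii)]{FZ}, adapted by means of \eqref{ext} to balls which may meet $\partial\Omega$.

\begin{lem}\label{mass}
If $\lam f\le\Gamma$ in $B_{2r}$, then
\begin{equation}\label{massball}
r^{2-N}\int_{B_r}V\le C\big(1+m(B_{2r})\big)^{2/N}+C\Gamma r^2.
\end{equation}
If $0<b-a\le2L$ and $\lam f\le\Gamma$ in the annulus appearing on the right, then
\begin{align}
\int_a^bW\,dt&\le C\big(1+m(A(a-1,b+1))+\Gamma e^{2b}\big),\label{massann}\\
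e^{(2-N)a}\int_{A(a,b)}|\nabla w|^2&\le C\big(1+m(A(a-2,b+2))+\Gamma e^{2b}\big).\label{grad}
\end{align}
\end{lem}
\begin{proof}
By scaling let $r=1$, and put $k=m(B_2)$. Apply the decomposition to $\mu=V\chi_{B_1}dx$ with $n=2k+1$. At least $k+1$ of the annuli satisfy $|2A_i\cap B_2|\le|B_2|/(k+1)$. For each of these, multiply the piecewise linear radial cut-off of $A_i$ in $2A_i$ by a fixed cut-off of $B_1$ in $B_2$. The product $\phi_i$ takes values in $[0,1]$, equals $1$ on $A_i\cap B_1$, vanishes outside $2A_i\cap B_2$, and satisfies $\int|\nabla\phi_i|^N\le C$. By H\"older's inequality, $\int|\nabla\phi_i|^2\le C(k+1)^{2/N-1}$.

These $k+1$ functions are nonzero on disjoint sets, so $Q(u\phi_i)\ge0$ for some $i$. Then \eqref{ext} with $\tau=1$ gives
$$\frac{c\,\mu(\R^N)}{2k+1}\le\int V\phi_i^2\le C(k+1)^{2/N-1}+\frac{C\Gamma}{k+1},$$
which is \eqref{massball}. Covering $A(a,b)$ by a bounded number of balls of radius $e^a/4$ centred in it yields \eqref{massann}. The same covering of $A(a-1,b+1)$, together with \eqref{cacc}, yields \eqref{grad}.
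\end{proof}

\subsection{Growth across the scales}
Define
$$\beta=\frac{N-2}{4+2\sqrt6}=\frac{2+\alpha_N}3\quad\hbox{if }N\ge3,\qquad\beta=\frac13\quad\hbox{if }N=2.$$
Then $\beta>0$, and $\beta<\frac23$ exactly when $N\le7$. Moreover
\begin{equation}\label{beta}
\frac H2\le\beta^2+(N-2)\beta,
\end{equation}
with equality for $N\ge3$. The following is the main estimate.

\begin{prop}\label{growth}
Let $a<b$. Suppose that $\lam f\le\Gamma$ in $B_{e^{b+3}}$, and put $k=m(B_{e^{b+3}})$. Then
$$\overline w(b)-\overline w(a)\le\beta(b-a)+C\big(1+k+\Gamma e^{2b}\big).$$
\end{prop}
\begin{proof}
By scaling let $b=0$.

\step1 For integers $i\ge-1$ let $J_i=[-i,1-i]$ and $k_i=m(A(-i-1,2-i))$. These annuli split into three disjoint families, so $\sum k_i\le3k$. By \eqref{massann},
\begin{equation}\label{unit}
\int_{J_i}W\le C(1+k_i+\Gamma e^{-2i}).
\end{equation}
Hence the function $E(t)=e^{t/2}W(t)+125\Gamma e^t$ satisfies $\int_{-\infty}^2E\le C(1+k+\Gamma)$. For $\phi=|x|^{1-N/2}\zeta(t)$, with $\zeta$ compactly supported in $(-\infty,2]$, inequality \eqref{ext} with $\tau=|x|^{1/2}$ gives
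$$Q(u\phi)\le|\Sp|\int\big[(\zeta')^2+(H-2W+E)\zeta^2\big]dt.$$
For $i\ge0$ put
$$h_i=\int_{J_i}(2W-H)-\int_{J_{i-1}\cup J_i\cup J_{i+1}}E.$$
If $\mathcal B$ is a finite block of consecutive nonnegative integers and $\zeta$ is the trapezoid of $\bigcup_{i\in\mathcal B}J_i$, we obtain
\begin{equation}\label{block}
Q(u\phi)\le|\Sp|\Big(2+2H-\sum_{i\in\mathcal B}h_i\Big).
\end{equation}

\step2 Let $n$ be the least integer with $-n\le a-1$. Run through $0,1,\dots,n$ and cut this list into consecutive blocks, closing a block as soon as its sum $\sum h_i$ exceeds $2+2H$. By \eqref{block}, each closed block gives a function on which $Q$ is negative. If we keep every third closed block, these functions are nonzero on disjoint sets. So there are at most $3k$ closed blocks.

The sum over a closed block with last element $i$ is at most $2+2H+2\int_{J_i}W$. The sum over the remaining unclosed block, if any, is at most $2+2H$. By \eqref{unit}, $\sum_{i=0}^nh_i\le C(1+k+\Gamma)$. Since $n+1\le|a|+3$, it follows that
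$$\int_{a-1}^1W\le\frac H2|a|+C(1+k+\Gamma).$$

\step3 Insert this in \eqref{ric}, and use $D^2/|a|\ge2\beta D-\beta^2|a|$ and \eqref{beta}. We get
$$(N-2+2\beta)D\le\beta(N-2+2\beta)|a|+C(1+k+\Gamma),$$
as claimed.
\end{proof}

We record two more tools, for Sections 4 and 5. Given $\Gamma>0$ and a centre, set
\begin{equation}\label{psi}
\psi(t)=\overline w(t)-\tfrac13\log\Gamma-\tfrac23t.
\end{equation}

\begin{lem}\label{window}
Let $s\in\R$ and $I=\int_{s-1}^{s+L+1}W$. Then $\psi(s+L)\le\psi(s)+C(1+I)^{1/2}$. If $I\le1$, then $\psi(s+L)\le\psi(s)-1$.
\end{lem}
\begin{proof}
By \eqref{ric}, $\overline w(s+L)-\overline w(s)\le\sqrt{L(N^2/2+I)}$. If $I\le1$, this is at most $2N^2\le\frac23L-1$.
\end{proof}

The second tool is the usual selection of a point of almost maximal concentration.

\begin{lem}\label{pick}
Suppose that $\lam f\le\Gamma$ in $B_R(x_0)$ and that $\sigma:=2v(x_0)^{3/2}\Gamma^{-1/2}R^{-1}\le1$. Then there are a ball $B_\rho(y)\subset B_R(x_0)$ with $v(y)\le v(x_0)$, and a radius $0<r\le\sigma\rho$, such that $\psi(\log r)\le\log2$, where $\psi$ is centred at $y$.
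\end{lem}
\begin{proof}
Let $y$ minimize $v(x)^3(R-|x-x_0|)^{-2}$ in $B_R(x_0)$. Put $2\rho=R-|y-x_0|$ and $r^2=v(y)^3/\Gamma$. Comparison with $x_0$ gives $v(y)\le v(x_0)$ and $r\le\sigma\rho$. In $B_\rho(y)$ we have $v^3\ge v(y)^3/4$, so $\lam fv^{-2}\le4\Gamma v(y)^{-2}$. By \eqref{mean}, $\overline w(\log r)\le\log(2v(y))=\log2+\frac13\log(\Gamma r^2)$.
\end{proof}

\section{Compactness for arbitrary permittivity profiles}
We prove Theorem \ref{main}. Normalize $\mathrm{diam}\,\Omega=1$, so that $\lam f\le\Lambda$, and take a maximum point of $u$ as the origin. Then $\Omega\subset B_1$ and $v\ge v(0)=:\eps$.

\medskip\noindent{\bf Proof of the first assertion.} Let $r^2=\eps^3/(1+\Lambda)<1$. By \eqref{mean}, $\overline w(\log r)\le\log(2\eps)$, while $\overline w(0)=0$. Proposition \ref{growth} with $a=\log r$ and $b=0$ gives
$$\log\frac1{2\eps}\le\frac{3\beta}2\log\frac1\eps+\frac\beta2\log(1+\Lambda)+C\big(1+m(u)+\Lambda\big).$$
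Since $\frac{3\beta}2<1$ for $2\le N\le7$, estimate \eqref{mainest} follows.\qed

\medskip\noindent{\bf Proof of the second assertion.} We may assume $\Lambda\le\frac1{16}$. Then $u(0)>\frac12$, since otherwise $2V\le1$, which is less than the first eigenvalue of $B_1$, and $m(u)=0$. Let $G$ be the Green function of $B_1$ with pole $0$. It satisfies $G\le C|x|^{2-N-1/4}$, and the maximum principle gives $u(0)\le\int_{B_1}G\,\lam fv^{-2}$.

For every $\delta>0$ we have $\lam fv^{-2}\le\delta V+\Lambda\delta^{-2}$. Choosing $\delta=M\Lambda^{1/2}|x|^{1/2}$ and applying \eqref{massball} in the balls $B_{2^{-j}}$, we get
$$\frac12\le M\Lambda^{1/2}\int_{B_1}G|x|^{1/2}V+M^{-2}\int_{B_1}\frac G{|x|}\le CM\Lambda^{1/2}m(u)^{2/N}\sum_{j\ge0}2^{-j/4}+\frac C{M^2}.$$
Fix $M$ so that the last term is $\frac14$. Then $\Lambda^{1/2}m(u)^{2/N}\ge1/C$.\qed

\section{Zeros of the profile in higher dimensions}
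When $N\ge8$ we have $\beta>\frac23$, and Proposition \ref{growth} alone does not prevent touchdown. The missing fact is that $\psi$ cannot increase across a stable annulus on which it is large.

\begin{lem}\label{stable}
There is $M=M(N)$ with the following property. Let $A=A(s-4,s+L+4)$, and suppose that $m(A)=0$, $\lam f\le\Gamma$ in $A$, and $\Gamma e^{2s}\le1$. Then $\psi(s+L)\le\max\{\psi(s),M\}$.
\end{lem}
\begin{proof}
By scaling let $s=0$, and assume $P:=\psi(L)\ge M$. By \eqref{grad} and the Poincar\'e and trace inequalities, $w-\overline w(L)$ is bounded by $C$ in $H^1(A(-2,L+2))$. Let $\eta$ be a cut-off of $A(-1,L+1)$ in $A(-2,L+2)$. Apply \eqref{ext} with $\tau=1$ to $\phi=\eta\,(w-\overline w(L))$. Since $Q(u\phi)\ge0$, we get
$$\int_{A(-1,L+1)}V\,(w-\overline w(L))^2\le C.$$
Where $w\ge\overline w(L)-P/2$, we have $V\le\Gamma e^{-3\overline w(L)+3P/2}\le e^{-3P/2}$. Elsewhere $(w-\overline w(L))^2\ge P^2/4$. Hence
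$$\int_{-1}^{L+1}W\le C\big(e^{-3P/2}+P^{-2}\big)\le1$$
if $M$ is large, and Lemma \ref{window} gives $\psi(L)\le\psi(0)-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{high}.} Normalize $\mathrm{diam}\,\Omega=1$. For small $R$ choose $\Gamma=\Gamma(R)>0$ such that $\lam^*f\le\Gamma$ in $B_{e^5R}(p)$ and $\Gamma=o(R^{\alpha_N})$. We may assume $R<1$ and $\Gamma R^2\le1$. We claim that, if $R$ is small enough in terms of $k$, $f$ and $\Omega$, then $v^3>\Gamma R^2/4$ in $B_R(p)$ for all solutions with $m(u)\le k$.

Suppose that $v(x_0)^3\le\Gamma R^2/4$ at some $x_0\in B_R(p)$. Lemma \ref{pick} gives a centre $y\in B_{2R}(p)$ and $r\le R$ with $\psi(\log r)\le\log2$. Also $y\in\Omega$, because $v(y)<1$. Let $s_j=\log r+jL$, and let $n\ge0$ be the largest integer with $s_n\le\log R$. For $0\le j<n$, the annuli $A(s_j-4,s_{j+1}+4)$ lie in $B_{e^5R}(p)$, and their indices $k_j$ satisfy $\sum k_j\le2k$.

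If $k_j=0$, then $\psi(s_{j+1})\le\max\{\psi(s_j),M\}$ by Lemma \ref{stable}. If $k_j\ge1$, then $\psi(s_{j+1})\le\psi(s_j)+Ck_j$ by Lemma \ref{window} and \eqref{massann}. So $\psi(s_n)\le C(1+k)$, that is,
$$\overline w(s_n)\le\tfrac13\log\Gamma+\tfrac23s_n+C(1+k).$$
On the other hand $\overline w(0)=0$, and Proposition \ref{growth} gives $\overline w(s_n)\ge\beta s_n-C(1+k+\Lambda)$. Since $3\beta-2=\alpha_N$ and $|s_n-\log R|\le L$, we conclude that
$$\Gamma\ge e^{-C(1+k+\Lambda)}R^{\alpha_N}.$$
As $\Lambda\le\lam^*\|f\|_\infty$, this is false for small $R$.\qed

\section{The optimal constant}
In this section $2\le N\le7$ and $f\in C(\bar\Omega)$ is positive. We normalize $\mathrm{diam}\,\Omega=1$, which changes the integral in \eqref{sharpest} by a bounded amount. From now on $C$ may depend on $\Omega$ and $f$, and $C_K$ may also depend on a parameter $K\ge1$. Note that $\Lambda\le C$.

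\subsection{A pointwise estimate}
\begin{lem}\label{curv}
If $B_R(x_0)\subset\Omega$ and $m(B_R(x_0))\le K$, then $R^2V(x_0)\le C_K$.
\end{lem}
\begin{proof}
Take $\Gamma=\lam\|f\|_\infty$, and let $\sigma$ be as in Lemma \ref{pick}. Then $R^2V(x_0)\le4\sigma^{-2}$, so we may assume $\sigma<e^{-4}$. Let $y,\rho,r$ be given by that lemma, and centre at $y$. For $t\in J=[\log\rho-4,\log\rho-3]$ we have $t>\log r$, and Proposition \ref{growth} yields
$$\psi(t)\le C_K-\big(\tfrac23-\beta\big)(t-\log r)\le C_K-\big(\tfrac23-\beta\big)\log\tfrac1\sigma.$$
By Jensen's inequality, $W(t)\ge\frac{\min f}{\max f}\,e^{-3\psi(t)}$ on $J$. But $\int_JW\le C_K$ by \eqref{massann}. Hence $1/\sigma\le C_K$.
\end{proof}

\subsection{The equation on the cylinder}
Take a maximum point of $u$ as the origin. Let $d=\mathrm{dist}(0,\partial\Omega)$ and $\Gamma=\lam f(0)$, and for $t<\log d$ put
$$z(t,\theta)=\Gamma^{-1/3}e^{-2t/3}\,v(e^t\theta),\qquad g(t,\theta)=\frac{f(e^t\theta)}{f(0)}.$$
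Then $C^{-1}\le g\le C$, $|g-1|\le C\omega(e^t)$, $\psi=\overline{\log z}$ and $|x|^2V=gz^{-3}$. The equation becomes
\begin{equation}\label{cyl}
z_{tt}+\big(N-\tfrac23\big)z_t+\Delta_\theta z+W_0z=gz^{-2},\qquad W_0=\frac{6N-8}9.
\end{equation}
The constant $z_0=W_0^{-1/3}$ corresponds to the radial singular solution. Set
$$\nu=\sqrt{2W_0-H},\qquad\hbox{so that}\qquad\kappa_N=\frac{3\nu}{2\pi}.$$

\begin{lem}\label{sturm}
For $a<b<\log d$,
$$m(A(a,b))\ge\frac\nu\pi(b-a)-\frac2{\pi\nu}\int_a^b(W_0-W)_+\,dt-1.$$
\end{lem}
\begin{proof}
For $\phi=|x|^{1-N/2}\zeta(t)$ with $\zeta\in H^1_0(a,b)$ we have $Q(\phi)=|\Sp|\int[(\zeta')^2+(H-2W)\zeta^2]$. By Sturm's theorem, the index of this form is the number of zeros in $(a,b)$ of the solution of $\zeta''+(2W-H)\zeta=0$, $\zeta(a)=0$, $\zeta'(a)=1$. Write $\nu\zeta=\varrho\sin\vartheta$ and $\zeta'=\varrho\cos\vartheta$, with $\vartheta(a)=0$. Then
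\begin{equation}\label{pruefer}
\vartheta'=\nu+\frac2\nu(W-W_0)\sin^2\vartheta,
\end{equation}
and there are at least $\vartheta(b)/\pi-1$ zeros.
\end{proof}

We therefore have to bound $\int(W_0-W)_+$. Near $z_0$ this follows from nondegeneracy.

\begin{lem}\label{near}
There is $\delta=\delta(N)\in(0,z_0/2)$ such that:
\begin{enumerate}
\item The only solution of
\begin{equation}\label{sphere}
\Delta_\theta Z+W_0Z=Z^{-2}\quad\hbox{on }\Sp
\end{equation}
with $|Z-z_0|\le\delta$ is $Z\equiv z_0$.
\item If $b<\log d$ and $|z-z_0|\le\delta$ on $[a,b]\times\Sp$, then
$$\int_a^b|W-W_0|\,dt\le C+C\int_a^b\omega(e^t)\,dt.$$
\end{enumerate}
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\Sp)$. On spherical harmonics of degree $\ell$, the operator $\Delta_\theta+3W_0$ is multiplication by $c_\ell=2N-\frac83-\ell(\ell+N-2)$, and $|c_\ell|\ge\frac13$. In the first case, $y=Z-z_0$ satisfies $|(\Delta_\theta+3W_0)y|\le C_Ny^2$. So $\frac13\|y\|\le C_N\delta\|y\|$, and $y=0$ if $\delta$ is small.

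In the second case let $y=z-z_0$ and $\mathcal L=\partial_t^2+(N-\frac23)\partial_t+\Delta_\theta+3W_0$. By \eqref{cyl},
\begin{equation}\label{lin}
|\mathcal Ly|\le C_N\delta|y|+C\omega(e^t).
\end{equation}
None of the polynomials $\xi^2+(N-\frac23)\xi+c_\ell$ has a root on the imaginary axis. For large $\ell$ the roots are real and tend to $\pm\infty$. So the corresponding ordinary differential operators have fundamental solutions bounded by $C_Ne^{-c_N|t|}$, uniformly in $\ell$. Expanding in spherical harmonics and using Minkowski's inequality, we get for compactly supported $Y\in H^2(\R\times\Sp)$
$$\|Y(t)\|\le C_N\int e^{-c_N|t-s|}\|\mathcal LY(s)\|\,ds,\qquad\hbox{hence}\qquad\int\|Y\|\,dt\le C_N\int\|\mathcal LY\|\,dt.$$
We may assume $b-a>4$. Let $\chi(t)$ be a smooth cut-off of $[a+2,b-2]$ in $[a+1,b-1]$, with $|\chi'|+|\chi''|\le C$. By \eqref{lin} and interior estimates, $|y_t|\le C$ on $[a+1,b-1]\times\Sp$. Taking $Y=\chi y$ we find
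$$\int\|\chi y\|\,dt\le C_N\delta\int\|\chi y\|\,dt+C+C\int_a^b\omega(e^t)\,dt.$$
For small $\delta$ the first term on the right is absorbed. We conclude because $|W-W_0|\le C(\|y\|+\omega(e^t))$.
\end{proof}

Finally, consider the energy
$$\mathcal E(t)=\overline{\tfrac12|\nabla_\theta z|^2-\tfrac12z_t^2-\tfrac12W_0z^2-z^{-1}}.$$
It is locally absolutely continuous for $t<\log d$, and \eqref{cyl} gives
\begin{equation}\label{mono}
\mathcal E'=\big(N-\tfrac23\big)\overline{z_t^2}-\overline{(g-1)z^{-2}z_t}\ge\tfrac12\overline{z_t^2}-\tfrac12\overline{(g-1)^2z^{-4}}.
\end{equation}

\subsection{Counting the negative directions}
We now prove Theorem \ref{sharp}. We divide the scales into intervals of length $L$. On most of them Lemma \ref{sturm} produces index at the rate $\nu/\pi$. The loss on the others will be paid for by the intervals of large index. The parameter $K$ will be fixed at the end; it is important that constants denoted by $C$ do not depend on it.

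\step1 {\it The two ends.} Define $t_0$ by $\Gamma e^{2t_0}=\eps^3$. By \eqref{mean} and $v\ge\eps$,
\begin{equation}\label{start}
\log\eps\le\overline w(t)\le\log\eps+C\qquad\hbox{for }t\le t_0.
\end{equation}
Let $n\ge0$ be the least integer with $\log d-4-nL\le t_0$. For $0\le j\le n$ put
$$s_j=\log d-4-(n-j)L,\qquad k_j=m\big(A(s_j-4,s_j+L+4)\big).$$
Since $\partial\Omega$ is smooth, $w$ vanishes on a subset of $A(s_n-1,s_n+5)$ of measure at least $d^N/C$. By \eqref{grad} and the Poincar\'e and trace inequalities,
\begin{equation}\label{end}
-\overline w(s_n)\le C(1+k_n)^{1/2}.
\end{equation}
If $n=0$, then \eqref{start} and \eqref{end} give $\log\frac1\eps\le C(1+m(u))^{1/2}$, which implies \eqref{sharpest}. So let $n\ge1$. Then $t_0-L<s_0\le t_0$, and \eqref{start} gives $|\psi(s_0)|\le C$. Hence
\begin{equation}\label{height}
\log\frac1\eps\le\frac23nL+\psi(s_n)+C(1+k_n)^{1/2}.
\end{equation}
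For $0\le j<n$ let $I_j=[s_j,s_{j+1}]$ and $\omega_j=\omega(e^{s_{j+1}})$. Since $s_1>t_0\ge\frac32\log\eps-C$ and $\omega$ is bounded and nondecreasing,
\begin{equation}\label{Sigma}
\Sigma:=\sum_{j<n}\omega_j\le C+C\int_\eps^1\frac{\omega(r)}r\,dr.
\end{equation}
We call $j\in\{0,\dots,n\}$ {\it heavy} if $k_j>K$, and we put $S=\sum_{j\ \mathrm{heavy}}k_j$.

\step2 {\it Intervals where $z$ is large.} Let $j<n$ not be heavy. The annulus defining $k_j$ lies in $\Omega$, so Lemma \ref{curv} applies in $B_{|x|/2}(x)$ for $x\in A(s_j-3,s_{j+1}+3)$. It gives $|x|^2V\le C_K$, that is,
\begin{equation}\label{lower}
z\ge1/C_K\quad\hbox{on }(s_j-3,s_{j+1}+3)\times\Sp.
\end{equation}
Harnack's inequality for $\Delta v=Vv$ then gives
\begin{equation}\label{harn}
|\log z-\psi(s_{j+1})|\le C_K\quad\hbox{on }[s_j-2,s_{j+1}+2]\times\Sp.
\end{equation}
We can therefore choose $M_K\ge\psi(s_0)$, depending only on $K,\Omega,f$, such that $\psi(s_{j+1})>M_K$ implies $\int_{s_j-1}^{s_{j+1}+1}W\le1$. Call a non-heavy $j<n$ {\it high} if $\psi(s_{j+1})>M_K$, and {\it tame} otherwise.

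Let $a_j=(\psi(s_j)-M_K)_+$, so that $a_0=0$. If $j$ is tame, then $a_{j+1}=0$. If $j$ is high, then $a_{j+1}\le a_j-1$ by Lemma \ref{window}. If $j$ is heavy, then $a_{j+1}\le a_j+C\sqrt{k_j}\le a_j+Ck_j/\sqrt K$ by Lemma \ref{window} and \eqref{massann}. Summing over $j$,
\begin{equation}\label{counthigh}
a_n+\#\{j\hbox{ high}\}\le CS/\sqrt K.
\end{equation}
Also $(1+k_n)^{1/2}\le C_K+CS/\sqrt K$. Thus \eqref{height} becomes
\begin{equation}\label{height2}
\log\frac1\eps\le\frac23nL+\frac{CS}{\sqrt K}+C_K.
\end{equation}

\step3 {\it A dichotomy.} If $j$ is tame, then \eqref{lower}, \eqref{harn} and interior estimates for \eqref{cyl} bound $1/z$ and $\|z\|_{C^{1,1/2}}$ by $C_K$ on $I_j\times\Sp$. In particular $|\mathcal E|\le E_K$ on $I_j$, for some $E_K=E_K(\Omega,f)$. We claim that there is $\eta_K=\eta_K(\Omega,f)>0$ such that, if $j$ is tame and
\begin{equation}\label{quiet}
\int_{I_j}\overline{z_t^2}\,dt+\omega_j<\eta_K,
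\end{equation}
then one of the following holds:
\begin{itemize}
\item[(A)] $|z-z_0|<\delta$ on $I_j\times\Sp$;
\item[(B)] for every $t\in I_j$, $\max_\Sp|z(t,\cdot)-z_0|>\delta$ and $W(t)>W_0$.
\end{itemize}
Otherwise there is a sequence of solutions and of tame intervals for which both fail, while the left side of \eqref{quiet} tends to zero. After translation in $t$, a subsequence of the functions $z$ converges in $C^1([0,L]\times\Sp)$, and $g\to1$ uniformly. The limit $Z$ is positive, independent of $t$, and solves \eqref{sphere}.

If $Z\equiv z_0$, then (A) holds far along the sequence. If not, then $Z$ is nonconstant, and $\max|Z-z_0|>\delta$ by Lemma \ref{near}. Dividing \eqref{sphere} by $Z$ and averaging gives
\begin{equation}\label{surplus}
\overline{Z^{-3}}=W_0+\overline{|\nabla_\theta\log Z|^2}>W_0,
\end{equation}
so (B) holds far along the sequence. This proves the claim.

Call a tame $j$ {\it quiet} if \eqref{quiet} holds. Two consecutive quiet intervals share an endpoint, so they are both of type (A) or both of type (B).

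\step4 {\it Most tame intervals are quiet.} Let $\widehat{\mathcal E}$ be the truncation of $\mathcal E$ to $[-E_K,E_K]$, and let $K'>K$. We use \eqref{mono} and \eqref{lower}, the latter also with $K'$ in place of $K$. They show that the increment $\widehat{\mathcal E}(s_{j+1})-\widehat{\mathcal E}(s_j)$ is at least
$$\tfrac12\int_{I_j}\overline{z_t^2}\,dt-C_K\omega_j\ \hbox{ if $j$ is tame},\qquad-C_{K'}\omega_j\ \hbox{ if }k_j\le K',\qquad-2E_K\ \hbox{ in all cases}.$$
The increments add up to at most $2E_K$, and at most $S/K'$ indices have $k_j>K'$. Hence
$$\sum_{j\ \mathrm{tame}}\Big(\int_{I_j}\overline{z_t^2}\,dt+\omega_j\Big)\le4E_K\Big(1+\frac S{K'}\Big)+(C_K+C_{K'})\Sigma.$$
Fix $K'$, in terms of $K$, so that $4E_K/(\eta_KK')\le1/\sqrt K$. Then
\begin{equation}\label{countloud}
\#\{j\hbox{ tame and not quiet}\}\le\frac S{\sqrt K}+C_K(1+\Sigma).
\end{equation}

\step5 {\it Conclusion.} Call $j<n$ {\it good} if it is quiet and neither $j-1$ nor $j+1$ is heavy. Let $n'$ be the number of indices $j<n$ which are not good. There are at most $S/K$ heavy indices, so \eqref{counthigh} and \eqref{countloud} give
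$$n'\le\frac{CS}{\sqrt K}+C_K(1+\Sigma).$$
The union of the good intervals has at most $n'+1$ components $[a,b]$, and each is entirely of type (A) or entirely of type (B). In the first case Lemma \ref{near} applies, and in the second $(W_0-W)_+=0$. In both cases Lemma \ref{sturm} gives
$$m(A(a,b))\ge\frac\nu\pi(b-a)-C-C\int_a^b\omega(e^t)\,dt.$$
These annuli are disjoint from each other, and from the annuli defining $k_j$ for heavy $j$. Among the latter, those with $j$ of a given parity are also disjoint, and one parity carries at least half of $S$. Therefore
$$m(u)\ge\frac S2+\frac\nu\pi(n-n')L-C(n'+1)-C\Sigma.$$
Since $\frac\nu\pi=\frac23\kappa_N$, the bound on $n'$ and \eqref{height2} yield
$$m(u)\ge\kappa_N\log\frac1\eps+\Big(\frac12-\frac C{\sqrt K}\Big)S-C_K(1+\Sigma).$$
We now fix $K$ so that the coefficient of $S$ is nonnegative. By \eqref{Sigma}, this proves \eqref{sharpest}. The remaining statements follow because the integral in \eqref{sharpest} is $o(\log\frac1\eps)$ for continuous $f$, and is bounded for Dini continuous $f$.\qed

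\section{Appendix}
We prove Proposition \ref{radial}. Put $\gamma=\frac{2+\alpha}3$ and $W_\alpha=\gamma(\gamma+N-2)$. For $2\le N\le7$ and small $\alpha\ge0$,
\begin{equation}\label{range}
H<2W_\alpha<\frac{N^2}4,
\end{equation}
since $2W_0-H=\nu^2>0$ and $\frac{N^2}4-2W_0=\frac{(3N-8)^2}{36}>0$.

Let $U$ be the radial solution of $\Delta U=|x|^\alpha U^{-2}$ with $U(0)=1$. It is increasing and defined on $\R^N$. For $R>1$, the function $u(x)=1-U(Rx)/U(R)$ solves $(S)_\lam$ in the unit ball, with $\lam=R^{2+\alpha}U(R)^{-3}$ and $\eps=1/U(R)$. The function $z(t)=e^{-\gamma t}U(e^t)$ solves
$$z''+(N-2+2\gamma)z'+W_\alpha z=z^{-2}.$$
The quantity $\frac12(z')^2+\frac12W_\alpha z^2+z^{-1}$ is proper on $\{z>0\}$, and its derivative is $-(N-2+2\gamma)(z')^2$. So $z$ converges as $t\to+\infty$ to the only equilibrium $W_\alpha^{-1/3}$. The convergence is exponential, because the equilibrium is a hyperbolic sink. In particular
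$$\log\frac1\eps=\gamma\log R+O(1).$$
Moreover $W=z^{-3}$ tends exponentially to $W_\alpha$ at $+\infty$ and to $0$ at $-\infty$.

A point has zero capacity. Hence $m(u)$ is the sum, over a basis of spherical harmonics, of the indices of the forms
$$\int\Big[(\zeta')^2+\big(H+\ell(\ell+N-2)-2W\big)\zeta^2\Big]dt,\qquad\zeta\in C_0^\infty(-\infty,\log R),$$
where $\ell$ is the degree of the harmonic.

For $\ell\ge1$ the potential is at least $\frac{N^2}4-2W$. By \eqref{range} it is positive outside a fixed compact interval, and it is positive everywhere for large $\ell$. These modes therefore contribute $O(1)$ as $R\to\infty$.

For $\ell=0$, imposing $\zeta(0)=0$ changes the index by at most one. The half-line $t<0$ contributes a finite amount, since $\int_{-\infty}^0|t|W\,dt<\infty$. On $(0,\log R)$ we use \eqref{pruefer}, with $W_\alpha$ in place of $W_0$ and $\sqrt{2W_\alpha-H}$ in place of $\nu$. As $W-W_\alpha$ is integrable at $+\infty$, the index there is $\frac1\pi\sqrt{2W_\alpha-H}\,\log R+O(1)$.

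Altogether $m(u)=\kappa_{N,\alpha}\log\frac1\eps+O(1)$, where
$$\kappa_{N,\alpha}=\frac{\sqrt{2W_\alpha-H}}{\pi\gamma}=\frac1\pi\sqrt{2+2X-\frac{X^2}4},\qquad X=\frac{N-2}\gamma.$$
For $\alpha=0$ this is $\kappa_N$. For $N=3,4$ we have $0<X\le3$. The expression is increasing in $X$ in this range, and $X$ is decreasing in $\alpha$. So $\kappa_{N,\alpha}<\kappa_N$ for small $\alpha>0$.\qed

\end{document}
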